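\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\cl}{\ensuremath{\mathcal{L}}}
\newcommand{\cs}{\ensuremath{\mathcal{S}}}
\newcommand{\ct}{\ensuremath{\mathcal{T}}}
\newcommand{\cu}{\ensuremath{\mathcal{U}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\poly}{\ensuremath{\mathsf{poly}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\W}{\ensuremath{\mathsf{W[1]}}}
\renewcommand{\O}{\ensuremath{\mathcal{O}}}
\newcommand{\MinInL}{\textsc{Min-Internal \cl-Tree}}
\newcommand{\MaxInL}{\textsc{Max-Internal \cl-Tree}}
\newcommand{\MinIn}{\textsc{Min-Internal}}
\newcommand{\MaxIn}{\textsc{Max-Internal}}
\newcommand{\Sel}{\textsc{Set Selection}}

\title{Kernels of Optimal Size for Lexicographic DFS Trees}
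\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Lexicographic DFS, search tree, kernelization, compression lower bound}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
We consider the problems of deciding whether Lexicographic Depth-First Search (LDFS) can produce a search tree with at most, or at least, $k$ internal vertices. Beisegel, Köhler, Scheffler, and Strehler [arXiv:2609.29451] recently gave kernels with $\O(k\cdot 4^k)$ vertices for both problems and ruled out polynomial kernels unless $\NP\subseteq\coNP/\poly$. We give a kernel with $2^k+\O(k^2)$ vertices for minimization and one with $\O(2^k/\sqrt{k})$ vertices for maximization. They can be stored in $\O(2^k)$ and $\O(2^k/\sqrt{k})$ bits. We then show that both numbers of bits are optimal up to a constant factor, assuming the analogue of $\NP\not\subseteq\coNP/\poly$ for the class \W. The same construction shows that neither problem can be solved in time $2^{\O(k)}n^{\O(1)}$ unless $\FPT=\W$.
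\end{abstract}

\section{Introduction}

A graph search usually has many valid runs on the same graph, and their search trees can look very different. Bergougnoux et al.~\cite{bergougnoux} asked how hard it is to find a run of Depth-First Search (DFS) whose tree has few or many internal vertices. With the number $k$ of internal vertices as the parameter, they obtained kernels with $\O(k^3)$ vertices in both cases.

Beisegel et al.~\cite{beisegel} took up these questions for \emph{Lexicographic DFS} (LDFS), a refinement of DFS due to Corneil and Krueger~\cite{corneil} that breaks ties by looking at all visited neighbors. They call the resulting problems \MinInL{} and \MaxInL{} of LDFS. They proved that both have kernels with $\O(k\cdot4^k)$ vertices and that neither has a polynomial compression unless $\NP\subseteq\coNP/\poly$. To our knowledge, these are the best bounds so far. They leave open whether exponential size is needed at all, and whether the two problems behave alike.

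The usual tools for lower bounds do not answer this. Compositions exclude polynomial kernels~\cite{fortnow} or determine the degree of a polynomial kernel~\cite{dell}. Exponential bounds have been derived from lower bounds on running times~\cite{cygan-ecc,foucaud}, but they have the form $2^{\Omega(k)}$ and do not identify the base.

\subparagraph*{Our Contribution.}
We give upper bounds and conditional lower bounds that match up to a constant factor (see \cref{tab:results}). In \cref{sec:upper}, we construct kernels of size $\O(2^k)$ for \MinInL{} and $\O(2^k/\sqrt k)$ for \MaxInL{}. The first combines the twin reduction of~\cite{beisegel} with the high-degree rule of Buss~\cite{buss}. The second also uses the fact that LDFS can turn a chain of nested neighborhoods into internal vertices.

Most of the work lies in \cref{sec:lower}, where we exclude compressions to $o(2^k)$ and $o(2^k/\sqrt k)$ bits, respectively. We show that such a compression would give non-uniform certificates for the absence of a $q$-clique that can be checked in polynomial time, with an exponent independent of $q$. The assumption that no such certificates exist is the counterpart of $\NP\not\subseteq\coNP/\poly$ for \W. It is a stronger assumption than the one in~\cite{beisegel}. We do not use the Exponential Time Hypothesis, which recent manuscripts claim to refute (see~\cite{kundu}).

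\begin{table}[t]
\centering
\caption{Kernel bounds for LDFS. The lower bounds of~\cite{beisegel} assume $\NP\not\subseteq\coNP/\poly$. The new lower bounds assume Hypothesis~\ref{hyp}.}\label{tab:results}
\begin{tabular}{lccc}
\toprule
 & both problems~\cite{beisegel} & \MinIn & \MaxIn\\
\midrule
vertices & $\O(k\cdot4^k)$ & $2^k+\O(k^2)$ & $\O(2^k/\sqrt k)$\\
bits & $k^{\O(1)}\cdot4^k$ & $\O(2^k)$ & $\O(2^k/\sqrt k)$\\
excluded number of bits & $k^{\O(1)}$ & $o(2^k)$ & $o(2^k/\sqrt k)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

Graphs are finite, simple, and undirected. Those on which we run a search are connected and have $n\ge2$ vertices. We write $[j]=\{1,\dots,j\}$ and take logarithms to base~2. \emph{False twins} are vertices with the same open neighborhood. An \emph{antichain} is a family of sets in which no member contains another.

Suppose that some vertices have been visited in some order. An unvisited vertex $u$ \emph{beats} an unvisited vertex $v$ if some visited vertex is adjacent to exactly one of them and the latest such vertex is adjacent to $u$. This relation is a strict weak order. In particular, $u$ beats $v$ if the visited neighbors of $v$ form a proper subset of those of $u$. LDFS repeatedly visits a vertex that is not beaten. This is a restatement of the 4-point condition of~\cite{corneil}.

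The \emph{\cl-tree} of an LDFS ordering $\sigma$ is rooted at the first vertex, and the parent of any other vertex is its latest earlier neighbor. Vertices with a child are \emph{internal}, and the others are \emph{leaves}. Let $\iota(\sigma)$ be the number of internal vertices. Given $(G,k)$, \MinInL{} asks for an LDFS ordering with $\iota(\sigma)\le k$, and \MaxInL{} asks for one with $\iota(\sigma)\ge k$. We use the following standard properties of DFS throughout.

\begin{observation}\label{obs:dfs}
Every LDFS ordering has the following properties.
\begin{enumerate}[(i)]
\item A vertex is internal if and only if it has a later neighbor. In this case, its successor is one of its neighbors. Thus, a leaf has no influence on later comparisons.
\item The internal vertices form a vertex cover and induce a connected subgraph.
\item If $v$ precedes $w$ and is adjacent to $w$ or to a vertex after $w$, then $v$ is an ancestor of $w$.
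\end{enumerate}
\end{observation}

A \emph{compression} to $g(k)$ bits is a polynomial-time algorithm that maps every instance $(G,k)$ to a string of at most $g(k)$ bits, such that a YES-instance and a NO-instance never receive the same string. Every kernel is a compression. Our lower bounds on compressions rest on the following assumption.

\begin{hypothesis}\label{hyp}
There is no constant $c$ such that, for every fixed $q$, the $N$-vertex graphs without a clique of size $q$ are recognized in time $\O(N^c)$ by a nondeterministic algorithm with advice. The advice may depend on $q$ and $N$, and the hidden constant may depend on $q$.
\end{hypothesis}

The hypothesis implies both $\NP\not\subseteq\coNP/\poly$ and $\FPT\ne\W$. Uniform statements of this kind are the subject of parameterized proof complexity~\cite{dantchev}.

\section{Exponential Kernels}\label{sec:upper}

In this section, $H$ is a set of $h\le k$ vertices of degree greater than $k$, and $\mu:=k-h+1$. If a vertex of $H$ is a leaf, then all its neighbors are internal. This gives the following.

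\begin{observation}\label{obs:high}
If an LDFS ordering $\sigma$ has at least $\mu$ internal vertices outside $H$, then $\iota(\sigma)>k$.
\end{observation}

Beisegel et al.~\cite{beisegel} showed that a false twin of a leaf can be added without changing the number of internal vertices. With \cref{obs:high}, it is enough to keep $\mu$ twins of each kind. Hence, the more neighborhoods $H$ offers, the fewer twins we need.

\begin{lemma}\label{lem:twins}
Let $C$ be a set of $\mu+1$ false twins outside $H$ and let $x\in C$. Suppose that the vertices of $H$ also have degree greater than $k$ in $G-x$. Then $\min\{\iota(\sigma),k+1\}$ takes the same values on the LDFS orderings of $G$ and on those of $G-x$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an LDFS ordering of $G$. By symmetry, we may assume that $x$ is the last vertex of $C$. If some $x'\in C\setminus\{x\}$ is a leaf, then so is $x$. Deleting $x$ gives an LDFS ordering of $G-x$. It has the same internal vertices, since the neighbors of $x$ still precede $x'$. Otherwise, all $\mu$ vertices of $C\setminus\{x\}$ are internal. The part of $\sigma$ before $x$ can be completed to an LDFS ordering of $G-x$, in which they are still internal. By \cref{obs:high}, both orderings have more than $k$ internal vertices.

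Now let $\sigma$ be an LDFS ordering of $G-x$. As long as a vertex of $C\setminus\{x\}$ is unvisited, it is tied with $x$. So $\sigma$ is a valid run on $G$ up to the last of these vertices. If one of them is a leaf, we insert $x$ directly after it and obtain an LDFS ordering of $G$ with the same internal vertices. Otherwise, we complete the run on $G$ arbitrarily after the last of them, and \cref{obs:high} again applies to both orderings.
\end{proof}

The next lemma is the reason why the two problems differ.

\begin{lemma}\label{lem:chain}
Let $x_1,\dots,x_\ell$ be pairwise non-adjacent vertices with $N(x_1)\subsetneq\dots\subsetneq N(x_\ell)$. Then all of them are internal in some LDFS ordering.
\end{lemma}

\begin{proof}
We start in $x_1$ and, after $x_i$, visit $x_{i+1}$ as soon as it is not beaten. We show by induction that every vertex before $x_i$ lies in $\{x_1,\dots,x_{i-1}\}\cup N(x_{i-1})$, where $N(x_0):=\emptyset$. Then $x_i$ has a later neighbor.

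Suppose that $x_i$ has been visited and that all visited vertices lie in $\{x_1,\dots,x_i\}\cup N(x_i)$. Then $x_{i+1}$ is adjacent to all of them except $x_1,\dots,x_i$. A vertex that beats $x_{i+1}$ must therefore be adjacent to one of $x_1,\dots,x_i$. So the next vertex is $x_{i+1}$ or lies in $N(x_i)$.
\end{proof}

To store antichains, we use Hansel's algorithm~\cite{hansel}. It identifies a monotone Boolean function of $h$ variables in time $2^{\O(h)}$ from at most $2\binom{h}{\lfloor h/2\rfloor}$ adaptive evaluations. Applied to the up-set generated by an antichain, the sequence of answers encodes that antichain.

\begin{theorem}\label{thm:upper}
\MinInL{} of LDFS has a kernel with $2^k+\O(k^2)$ vertices, and \MaxInL{} of LDFS has a kernel with $\O(2^k/\sqrt k)$ vertices. They yield compressions to $\O(2^k)$ and $\O(2^k/\sqrt k)$ bits, respectively.
\end{theorem}

\begin{proof}
Let $H$ be the set of all vertices of degree greater than $k$. If $|H|>k$ or $G-H$ has more than $k^2$ edges, then $G$ has no vertex cover of size at most $k$. Thus, $\iota(\sigma)>k$ for all $\sigma$, and we return a trivial instance.

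Otherwise, we mark $H$, all non-isolated vertices of $G-H$, and $k+1$ neighbors of each vertex of $H$. These are $\O(k^2)$ vertices. Every unmarked vertex has all its neighbors in $H$. While $\mu+1$ unmarked vertices are false twins, we delete one of them. This is safe for both problems by \cref{lem:twins}. At most $\mu2^h\le2^k$ unmarked vertices remain, which gives the first kernel.

For \MaxInL{}, we also check whether the neighborhoods of the unmarked vertices contain a strict chain of $\mu$ sets. If so, we have a YES-instance by \cref{lem:chain,obs:high}. If not, the distinct neighborhoods split into fewer than $\mu$ antichains. Counted with multiplicity, they split into at most $\mu^2$ antichains. By Sperner's theorem and $k+1\le\mu(h+1)$, the number of unmarked vertices is at most
\[
\mu^2\binom{h}{\lfloor h/2\rfloor}
=\O\Bigl(\frac{\mu^2\,2^{k-\mu}}{\sqrt{h+1}}\Bigr)
=\O\Bigl(\frac{\mu^{5/2}}{2^{\mu}}\cdot\frac{2^k}{\sqrt k}\Bigr)
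=\O\Bigl(\frac{2^k}{\sqrt k}\Bigr).
\]

It remains to encode the kernels. If $n\le2^{k/4}$, the adjacency matrix is short enough. Otherwise, time $2^{\O(k)}$ is polynomial. The marked part takes $\O(k^4)$ bits. For the first kernel, we store the multiplicity of each subset of $H$ in $\mu$ bits. For the second, we store the at most $\mu^2$ antichains with Hansel's algorithm. The estimates above give the claimed lengths.
\end{proof}

\section{Lower Bounds for Kernels}\label{sec:lower}

A bound that is tight up to a constant factor allows only an additive constant of overhead in the parameter. We first give a reduction with this property. We then use it to turn a compression into certificates for the absence of cliques.

\subsection{Selecting Sets with LDFS}

\begin{problem}[\Sel]~
\begin{description}
\item[Instance:] A set $U$ of size $r$ split into halves $U_1,U_2$ of size $m=r/2$, non-empty families $\cs_1,\dots,\cs_Q$ of subsets of $U$, and a set $P\subseteq\{0,1\}^Q$ that contains the all-zero and the all-one vector.
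\item[Question:] Is there a choice $X_1\in\cs_1,\dots,X_Q\in\cs_Q$ such that the \emph{pattern} of every $u\in U$ lies in $P$? Bit $i$ of this pattern is $1$ if and only if $u\in X_i$.
\end{description}
\end{problem}

Such a choice is a \emph{solution}. Let $e:=\lceil\sqrt r\rceil$. A solution is \emph{roomy} if each half of $U$ has at least $2^Qe$ elements with the all-zero pattern. We will store numbers as checksums of growing sets of these elements, in the spirit of codes for write-once memories~\cite{rivest}. The following theorem makes this possible.

\begin{theorem}[Dias da Silva and Hamidoune~\cite{dias}]\label{thm:sums}
Let $p$ be a prime, $Y\subseteq\mathbb Z_p$, and $1\le j\le|Y|$. The sums of $j$ distinct elements of $Y$ take at least $\min\{p,\,j(|Y|-j)+1\}$ values.
\end{theorem}

\begin{lemma}\label{lem:reduction}
Given an instance of \Sel{} with $m\ge2^Qe$, one can construct in time $2^{\O(r+Q)}$ an instance $(G,k)$ of \MinInL{} of LDFS with $k\le r+\O(Q2^Q)$. It is a YES-instance if there is a roomy solution and a NO-instance if there is no solution. If all families $\cs_i$ are antichains, the same holds for \MaxInL{}.
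\end{lemma}

\begin{proof}
The intended search first visits one vertex for each chosen set $X_i$. It then traverses a clique that contains $U$, and the LDFS rule sorts this clique by pattern. Finally, gadgets inspect the order of the clique. As in~\cite{beisegel}, pendant vertices force vertices to be internal, and copies of gadgets offset the free choice of the start vertex.

\proofsubparagraph{The tests.}
We read patterns as binary numbers with most significant bit $Q$. Let $\pi_0<\dots<\pi_M$ be the elements of $P$, so $1\le M<2^Q$. Let $K_0$ consist of $U$, an element $\omega$, and \emph{markers} $a_j,b_j$ for $j\in[M]$. We give $a_j$ the pattern $\pi_{j-1}$ and $b_j$ the pattern $\pi_j$. An ordering of $K_0$ is \emph{sorted} for a choice $X_1,\dots,X_Q$ if it begins with $\omega$ and the patterns of the other elements do not increase.

A \emph{test} is an antichain of subsets of $K_0$, each of which is \emph{accepted} or \emph{rejected}. Given an ordering of $K_0$, the \emph{winner} of a test is the member $X$ that contains the last element of $X\triangle X'$ for every other member $X'$. The ordering \emph{passes} the test if the winner is accepted.

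Fix a prime $p$ with $m<p\le r$, and number the elements of each half from $1$ to $m$. For a subset $S$ of a half, let $\theta(S)$ be the integer in $\{Me,\dots,m\}$ that is congruent to the sum of $S$ modulo $p$. If there is none, let $\theta(S)=Me$. We use the following $4M+2$ tests, where $i\in\{1,2\}$ and $j\in[M]$.
\begin{description}
\item[(T1)] All sets $K_0\setminus\{u\}$ with $u\in K_0$. We accept if $u=\omega$.
\item[(T2)] All subsets of $K_0$ of size $2Me$. We accept those with $Me$ elements in each half of $U$.
\item[(T3)] All sets $S\cup W$ with $S\subseteq U_{3-i}$, $|S|=je$, $W\subseteq U_i\cup\{a_j\}$, and $|W|=\theta(S)$. We accept if $a_j\notin W$.
\item[(T4)] All sets $S\cup W$ with $S\subseteq U_{3-i}$, $|S|=je$, $W\subseteq U_i\cup\{b_j\}$, and $|W|=\theta(S)+1$. We accept if $b_j\in W$.
\end{description}
These are antichains, and each has accepted and rejected members. For (T4), note that $\theta(S)=Me<m$ for some $S$ by \cref{thm:sums}.

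\begin{claim}\label{cl:tests}
If a sorted ordering passes all tests, then its choice is a solution. Conversely, every roomy solution has a sorted ordering that passes all tests.
\end{claim}

\begin{claimproof}
An ordering passes (T1) if and only if it begins with $\omega$. It passes (T2) if and only if its last $2Me$ elements include $Me$ from each half.

Suppose that it passes (T2). Let $S_{ij}$ consist of the last $je$ elements of $U_{3-i}$, and let $W$ consist of the last $\theta(S_{ij})$ elements of $U_i\cup\{a_j\}$. We show that $S_{ij}\cup W$ wins (T3). It clearly wins against all other members $S_{ij}\cup W'$. For a member $S'\cup W'$ with $S'\ne S_{ij}$, the last element $v$ of $S_{ij}\triangle S'$ lies in $S_{ij}$ and hence among the last $2Me$ elements. All elements of $U_i\cup\{a_j\}$ after $v$ lie in $W$, because $|W|\ge Me$. So $S_{ij}\cup W$ wins again. The same argument applies to (T4). Therefore, these two tests are passed if and only if
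\begin{equation}\label{eq:count}
|\{u\in U_i: u\text{ is after }b_j\}|\ \le\ \theta(S_{ij})\ \le\ |\{u\in U_i: u\text{ is after }a_j\}|.
\end{equation}
In a sorted ordering, an element of $U_i$ with pattern strictly between $\pi_{j-1}$ and $\pi_j$ lies after $b_j$ and before $a_j$. This contradicts~\eqref{eq:count} and proves the first statement.

Now take a roomy solution. Put $a_j$ first among the elements with pattern $\pi_{j-1}$, and put $b_j$ last among those with pattern $\pi_j$. Both outer terms of~\eqref{eq:count} are then equal to the number $\theta_{ij}$ of elements of $U_i$ with pattern less than $\pi_j$, and $Me\le\theta_{ij}\le m$.

We build sets $S_{i1}\subset\dots\subset S_{iM}$ of elements of $U_{3-i}$ with pattern zero, adding $e$ elements at a time. At least $2e$ unused elements are available in each step, and $e^2\ge p$. By \cref{thm:sums}, we can achieve $\theta(S_{ij})=\theta_{ij}$ for every $j$. We put $S_{1M}\cup S_{2M}$ at the end of the ordering so that $S_{ij}$ consists of the last $je$ elements of its half. This ordering passes all tests.
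\end{claimproof}

\proofsubparagraph{The graph.}
A \emph{gadget} is given by a list of non-empty sets of vertices. Each set is \emph{cheap} or \emph{expensive}, and at least one is cheap. The gadget consists of two new adjacent vertices $y,z$ and a new \emph{set vertex} for every set $X$ of the list. This vertex is adjacent to all of $X$ and to $y$. It is adjacent to $z$ if and only if $X$ is cheap. For \MinInL{}, the cheap sets below are the accepted ones. For \MaxInL{}, they are the rejected ones.

Let $\Delta:=3Q+7$. We construct a graph $G'$ as follows.
\begin{enumerate}
\item There is a clique $K$ consisting of $K_0$ and one \emph{tag} for each family $\cs_i$ and for each test gadget of Step~4. Two non-adjacent \emph{traps} $t,t'$ are adjacent to all of $K$. We call the vertices of $K\cup\{t,t'\}$ \emph{hubs}.
\item There are vertices $c_0,\dots,c_{Q+1}$ and edges $c_0c_1$ and $c_{Q+1}\omega$. For $i\in[Q]$, there are two vertices $d_i,d_i'$, both adjacent to $c_i$ and $c_{i+1}$.
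\item For $i\in[Q]$ and $X\in\cs_i$, there is a \emph{selector}. Its neighbors are $d_i$, $d_i'$, both traps, the tag of $\cs_i$, the elements of $X$, and the markers whose bit $i$ is $1$. Selectors also count as set vertices.
\item Each test has $2\Delta+3$ \emph{test gadgets}. The list of such a gadget consists of the members of the test, each extended by both traps and the tag of the gadget.
\item There are $2\Delta+3$ \emph{start gadgets}, each with the accepted set $\{c_1\}$ and the rejected set $\{c_0\}$.
\end{enumerate}
The \emph{start part} consists of $c_0$ and the start gadgets. The other vertices form the \emph{main part}. Let $R$ be the number of gadgets and let $Z$ be the set of all vertices that are not set vertices. We obtain $G$ by attaching a pendant vertex to every vertex of $Z$. We set
\[
k:=|Z|+R+\Delta\ \text{ for \MinIn},\qquad k:=|Z|+2R-\Delta\ \text{ for \MaxIn}.
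\]
Since $R=\O(Q2^Q)$ and $|Z|=r+\O(Q2^Q)$, the bounds on $k$ and on the running time hold.

Deleting the pendant vertices from an LDFS ordering of $G$ gives an LDFS ordering $\sigma$ of $G'$. Conversely, every such $\sigma$ extends to $G$ with the same first vertex: insert an unbeaten pendant vertex whenever the next vertex is beaten, and visit the remaining ones at the end. All vertices of $Z$ are internal in $G$. Let $s(\sigma)$ be the number of internal set vertices. The ordering of $G$ then has $|Z|+s(\sigma)$ internal vertices, plus one if it starts in a pendant vertex.

From now on, $\sigma$ is an LDFS ordering of $G'$. A vertex is \emph{charged} if its predecessor is a set vertex adjacent to it. Set vertices are pairwise non-adjacent, so all charged vertices lie in $Z$. Their number is $s(\sigma)$. A gadget is \emph{undisturbed} if all its outside neighbors precede all its vertices.

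\begin{claim}\label{cl:gadget}
Every gadget contains an internal set vertex. An undisturbed gadget begins with a set vertex $x$. If $x$ is cheap, the gadget has exactly one internal set vertex and one charged vertex. Otherwise, it has exactly two of each.
\end{claim}

\begin{claimproof}
In the extension of $\sigma$ to $G$, both $y$ and $c_1$ are internal. The set vertices of the gadget separate them, so \cref{obs:dfs}(ii) gives the first statement.

The first vertex $x$ of an undisturbed gadget has an earlier neighbor and is thus a set vertex. If $x$ is cheap, it is followed by one of $y,z$ and then by the other, which is the only unvisited neighbor of both predecessors. If $x$ is expensive, it is followed by $y$. Every cheap vertex now beats $z$ until one of them is visited. The first of them is directly followed by $z$. In both cases, all remaining set vertices are leaves.
\end{claimproof}

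An undisturbed gadget \emph{succeeds} if its first vertex belongs to an accepted set, and it \emph{fails} otherwise. An undisturbed test gadget begins with the winner of its test. So it succeeds if and only if the ordering that $\sigma$ induces on $K_0$ passes the test.

\proofsubparagraph{The possible runs.}
We begin with the purpose of the tags.

\begin{claim}\label{cl:tag}
Let $v$ and $x$ be non-hubs such that $v$ precedes $x$ and $x$ precedes the last vertex of $K$. If all earlier neighbors of $x$ are hubs, then $N(v)\cap K\subseteq N(x)$.
\end{claim}

\begin{claimproof}
Suppose that $\kappa\in K$ is adjacent to $v$ but not to $x$. If $\kappa$ comes after $x$, then at the time of $x$ its visited neighbors properly include those of $x$. If $\kappa$ comes before $x$, the same is true for the last vertex of $K$. Either way, $x$ is beaten.
\end{claimproof}

\begin{claim}\label{cl:start}
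If $\sigma$ begins in the main part, then at least $2\Delta+2$ start gadgets fail. If $\sigma$ begins in the start part, then all but at most two test gadgets are undisturbed.
\end{claim}

\begin{claimproof}
In the first case, $c_1$ precedes the whole start part. Suppose that a start gadget is entered before $c_0$. Together with $c_0$, it induces a connected graph. So until $c_0$ is visited, some unvisited vertex has a visited neighbor in this gadget. This vertex beats all vertices of the other start gadgets. Hence, these gadgets are undisturbed, and they begin with the vertex of $\{c_0\}$.

In the second case, $c_1$ is the first vertex of the main part. The parent $v$ of the first hub is a selector or $c_{Q+1}$, and it precedes all test gadgets. It has a neighbor in $K$, namely its tag or $\omega$, that has no neighbor in any test gadget. By \cref{cl:tag}, all test gadgets come after $K$.

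Suppose that three test gadgets are entered before a trap $t$, at vertices $x,x',x''$ in this order. As $t$ is adjacent to $x$, it beats $x'$ unless the other trap lies between $x$ and $x'$. For the same reason, the other trap lies between $x'$ and $x''$, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:sorted}
Suppose that $\sigma$ begins in the start part and visits $\omega$ first among $K_0$. Then $\sigma$ induces a sorted ordering for some choice, and no vertex of $K$ is charged. Conversely, every sorted ordering for every choice is induced by an LDFS ordering that begins with $c_0,c_1$.
\end{claim}

\begin{claimproof}
In the main part, only $c_1$ has neighbors in the start part. So $\sigma$ induces an LDFS ordering of the main part that begins with $c_1$. We show that, up to exchanging $d_i$ and $d_i'$, it begins with
\[
c_1,\ d_1,\ x_1,\ d_1',\ c_2,\ \dots,\ c_Q,\ d_Q,\ x_Q,\ d_Q',\ c_{Q+1},\ \omega,
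\]
where $x_i$ is a selector of $\cs_i$.

Assume this up to $c_i$. By symmetry, $d_i$ is next. Its unvisited neighbors are $c_{i+1}$ and the selectors of $\cs_i$. They are tied, and one of them, $v$, follows. Then $d_i'$ follows, since it is the only unvisited neighbor of $v$ that is adjacent to $d_i$ or $c_i$. The remaining vertices among $c_{i+1}$ and the selectors of $\cs_i$ are again tied, and one of them, $v'$, follows.

Suppose that $v'$ is a selector. Then all its unvisited neighbors are hubs. The marker $b_M$ has the all-one pattern, so it is adjacent to $v'$ and to all other hubs. Hence, only neighbors of $v'$ are visited until $b_M$ is reached. So $b_M$ precedes $\omega$, a contradiction. Thus, $v'=c_{i+1}$ and $v$ is a selector. After $c_{Q+1}$, its only unvisited neighbor $\omega$ follows.

The last vertex $u$ of $K$ is adjacent to all other hubs. By induction, every vertex between $\omega$ and $u$ is adjacent to $\omega$ and is therefore a hub. So no vertex of $K$ is charged, and the vertices of $K\setminus\{\omega\}$ are compared by their adjacency to $x_Q,\dots,x_1$. This means that $K_0$ is sorted.

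For the converse, visit $c_0$ and then the displayed sequence with the chosen selectors. Next visit $t$, which is adjacent to $\omega$ and all selectors. The rest of $K$ can then be visited in any order that respects the adjacency to $x_Q,\dots,x_1$. Complete the search arbitrarily.
\end{claimproof}

For maximization, we must also prevent the search from gaining internal vertices by leaving $K$ many times. This is the purpose of the traps.

\begin{claim}\label{cl:traps}
If all $\cs_i$ are antichains, then at most two vertices of $K$ are charged in any LDFS ordering of $G'$.
\end{claim}

\begin{claimproof}
Because of the tags, the set vertices of the main part have pairwise incomparable neighborhoods in $K$. Let $u_0$ be the first vertex of $K\setminus\{\omega\}$ and let $u_1$ be the last vertex of $K$. As $\omega$ is never charged, it suffices to show that at most one non-hub lies between $u_0$ and $u_1$. Let $x$ be the first such non-hub.

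Let $D$ be the maximal path of hubs directly above $x$ in the \cl-tree. By \cref{obs:dfs}(iii), $D$ contains all vertices from $u_0$ up to the predecessor of $x$, and only ancestors matter for comparisons. Vertex $u_1$ is adjacent to all of $D$, but it did not beat $x$ or any vertex of $D$. Hence, $D\cup\{x\}$ is a clique. In particular, $x$ is a set vertex of the main part and $\omega\notin D$.

Suppose that the top vertex of $D$ has a parent $v$. Then $v$ is also a set vertex of the main part. Choose $\kappa\in K$ adjacent to $v$ but not to $x$. Since $\kappa\notin D\cup\{\omega\}$, it comes after $x$. But $\kappa$ is adjacent to all of $D\cup\{v\}$ and so beats $x$, a contradiction. Thus, $D$ contains all ancestors of $x$. A trap that precedes $x$ lies in $D$. As the traps are non-adjacent, one of them, say $t$, comes after $x$.

Suppose that the next non-hub $x'$ also precedes $u_1$. By \cref{obs:dfs}(iii), its earlier neighbors are hubs or $x$. If $x'$ is not adjacent to $x$, then \cref{cl:tag} gives $N(x)\cap K\subseteq N(x')$. So $x'$ is a set vertex of the main part, contradicting incomparability. If $x'$ is adjacent to $x$, then it is one of the vertices $d_i,d_i',y,z$ and has no hub as a neighbor. So $x$ is its only earlier neighbor. If $x'$ directly follows $x$, it is beaten by $t$. Otherwise, it is beaten by $u_1$.
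\end{claimproof}

\proofsubparagraph{Counting.}
There are $3Q+4$ vertices of $Z$ outside $K$ and the gadgets, and each gadget has at most two charged vertices.

Suppose that there is a roomy solution. By \cref{cl:tests,cl:sorted}, some $\sigma$ begins with $c_0,c_1$, passes all tests, and charges no vertex of $K$. All start gadgets succeed. By \cref{cl:start}, so do all but at most two test gadgets. For \MinIn{}, \cref{cl:gadget} gives $s(\sigma)\le R+2+(3Q+4)\le R+\Delta$. For \MaxIn{}, it gives $s(\sigma)\ge2R-4\ge2R-\Delta$. So $(G,k)$ is a YES-instance.

Suppose that there is no solution. If $\sigma$ begins in the start part, then it does not pass all tests, by \cref{cl:sorted,cl:tests}. Hence, by \cref{cl:start}, at least $2\Delta+1$ gadgets fail in every $\sigma$. For \MinIn{}, \cref{cl:gadget} gives $s(\sigma)\ge R+2\Delta+1>R+\Delta$. For \MaxIn{}, \cref{cl:gadget,cl:traps} give
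\[
s(\sigma)+1\le 2R-(2\Delta+1)+(3Q+4)+2+1=2R-\Delta-1.
\]
So $(G,k)$ is a NO-instance.
\end{proof}

\subsection{From Compressions to Certificates}

Let $\Gamma$ be a graph on $[N]$ with at least one edge, and let $q\ge2$. Given $V_1,\dots,V_q\subseteq[N]$, a \emph{clique tuple} is an element of $V_1\times\dots\times V_q$ with pairwise adjacent entries. We first make it unique by sampling, following Valiant and Vazirani~\cite{valiant}.

\begin{lemma}\label{lem:isolate}
For fixed $q$, there is a list of $\O(N^3)$ tuples $(V_1,\dots,V_q)$ with the following property. Every graph on $[N]$ with a $q$-clique has exactly one clique tuple for some member of the list.
\end{lemma}

\begin{proof}
For each $i$, choose $j_i\in[\lceil\log N\rceil+1]$ uniformly and put every vertex into $V_i$ independently with probability $2^{-j_i}$. Suppose that $v_1,\dots,v_{i-1}$ have been defined. Let $Y_i$ be the set of all other vertices that lie in a $q$-clique with them. With probability $\Omega(1/\log N)$, the number $\lambda=|Y_i|2^{-j_i}$ lies between $1/4$ and $1/2$. In this case, $V_i\cap Y_i$ is a single vertex $v_i$ with probability at least $\lambda(1-\lambda)\ge1/8$.

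If this happens for all $i$, then $(v_1,\dots,v_q)$ is the only clique tuple. The probability is $\Omega(\log^{-q}N)$. There are fewer than $2^{N^2}$ graphs, so $\O(N^2\log^qN)$ independent samples suffice by the union bound.
\end{proof}

Let $r=|U|$ be a multiple of $8$, and fix $A\subseteq U_1$ and $B\subseteq U_2$ of size $r/4$. A \emph{code} consists of maps $f_1,\dots,f_q$ from $[N]$ to subsets of $U$. It is \emph{valid} if $f_i(u)\cap A\not\subseteq f_i(v)$ and $f_i(u)\cap B\not\subseteq f_i(v)$ for all $i$ and all $u\ne v$. The \emph{hash} of a tuple $w=(w_1,\dots,w_\ell)$ is $f(w):=f_1(w_1)\triangle\dots\triangle f_\ell(w_\ell)$, as in tabulation hashing~\cite{carter}. Let $Q:=3+q+\binom q2$. We call $w$ \emph{roomy} if both $U_1\setminus A$ and $U_2\setminus B$ have at least $2^Qe$ elements that lie in none of the sets $f_i(w_i)$. A \emph{table} is a non-empty family of subsets of $U$.

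\begin{lemma}\label{lem:encode}
Given $\Gamma$, non-empty sets $V_1,\dots,V_q$, a valid code, $\ell\in\{0,\dots,q\}$, and a table $\ct$, one can construct in time $2^{\O(r+Q)}N^{\O(1)}$ an instance of \Sel{} whose families are $\ct$ and $Q-1$ antichains. It has a solution if and only if the length-$\ell$ prefix $w$ of some clique tuple satisfies $f(w)\in\ct$. If this $w$ is roomy, there is a roomy solution.
\end{lemma}

\begin{proof}
Besides $\ct$, $\{A\}$, and $\{B\}$, we use the families
\begin{align*}
\mathcal V_i&=\{f_i(v):v\in V_i\} &&\text{for } i\le\ell,\\
\mathcal V_i&=\{f_i(v)\cap(A\cup B):v\in V_i\} &&\text{for } i>\ell,\\
\mathcal E_{ij}&=\{(f_i(u)\cap A)\cup(f_j(v)\cap B):u\text{ is adjacent to }v\} &&\text{for } i<j.
\end{align*}
They are antichains because the code is valid. Let $P$ contain the patterns that satisfy the following conditions.
\begin{itemize}
\item If the bit of $\{A\}$ is $1$, then the bits of $\mathcal E_{ij}$ and $\mathcal V_i$ agree for all $i<j$.
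\item If the bit of $\{B\}$ is $1$, then the bits of $\mathcal E_{ij}$ and $\mathcal V_j$ agree for all $i<j$.
\item The bit of $\ct$ is the sum modulo $2$ of the bits of $\mathcal V_1,\dots,\mathcal V_\ell$.
\end{itemize}
We also add the all-one pattern, which cannot occur since $A\cap B=\emptyset$.

By validity, the first two conditions say that the edge chosen for $\mathcal E_{ij}$ joins the vertices chosen for $\mathcal V_i$ and $\mathcal V_j$. The third says that the set chosen from $\ct$ is $f(w)$. Finally, an element outside $A\cup B$ that lies in no $f_i(w_i)$ has pattern zero.
\end{proof}

We now prove the main result. We extend prefixes of clique tuples one entry at a time and keep their list short by pruning, as in Fortune's theorem on sparse sets~\cite{fortune}. A prefix is discarded when two tables that disagree on its hash are compressed to the same string. Collisions of a compression were used earlier by Harnik and Naor~\cite{harnik} to construct collision-resistant hash functions.

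\begin{theorem}\label{thm:lower}
Under Hypothesis~\ref{hyp}, \MinInL{} of LDFS has no compression to $o(2^k)$ bits, and \MaxInL{} of LDFS has no compression to $o(2^k/\sqrt k)$ bits.
\end{theorem}

\begin{proof}
Suppose that one of these compressions exists. Fix $q$ and let $N$ be large. Let $r$ be the smallest multiple of $8$ with $r\ge100\log N$. Then $m\ge2^Qe$. For \MinIn{}, let $\cu$ be the family of all subsets of $U$. For \MaxIn{}, let $\cu$ be the antichain of all subsets of size $r/2$. Thus, $T:=|\cu|$ is $2^r$ or $\Theta(2^r/\sqrt r)$, respectively.

For a table $\ct\subseteq\cu$, let $C(\ct)$ be the string obtained by applying \cref{lem:encode}, then \cref{lem:reduction}, and then the compression. Since $q$ is fixed, we have $k\le r+\O(1)$. Hence, $C(\ct)$ has $o(T)$ bits.

Given $\Gamma$, we run the following nondeterministic procedure for every member $(V_1,\dots,V_q)$ of the list from \cref{lem:isolate} in which no $V_i$ is empty. This list is the advice. We start with the set $L$ that contains only the empty tuple. For $\ell=1,\dots,q$, we replace $L$ by $L\times V_\ell$ and then repeat the following step while $|L|\ge2^r$.
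\begin{quote}
Guess a valid code, a roomy $w\in L$, and tables $\ct,\ct'\subseteq\cu$ with $f(w)\in\ct\setminus\ct'$ and $C(\ct)=C(\ct')$. Reject if the guess does not have these properties. Otherwise, delete $w$ from $L$.
\end{quote}
At the end, we reject if $L$ contains a clique tuple. We accept $\Gamma$ if none of the runs rejects.

\begin{claim}
If $\Gamma$ has a $q$-clique, then every sequence of guesses leads to rejection.
\end{claim}

\begin{claimproof}
Consider a run with exactly one clique tuple, and suppose that its prefix $w$ is deleted. By \cref{lem:encode}, the instance for $\ct$ has a roomy solution, while the instance for $\ct'$ has no solution. By \cref{lem:reduction}, a YES-instance and a NO-instance are compressed to the same string, which is impossible. So the clique tuple is in the final set $L$, unless we have rejected before.
\end{claimproof}

\begin{claim}
Whenever $|L|\ge2^r$, there is a guess with the required properties.
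\end{claim}

\begin{claimproof}
Fix $2^r$ tuples of $L$ and choose all sets $f_i(v)$ independently and uniformly at random. The hashes of the tuples are uniform and pairwise independent. So a given member of $\cu$ is the hash of one of them with probability at least
\[
2^r\cdot2^{-r}-\binom{2^r}{2}2^{-2r}\ge\frac12.
\]
An element of $U$ lies in none of $f_1(w_1),\dots,f_\ell(w_\ell)$ with probability at least $2^{-q}$, independently of the other elements. As $e=\O(\sqrt r)$, Chernoff's bound shows that a tuple is roomy except with probability $2^{-\Omega(r)}$. So the expected number of fixed tuples that are not roomy is $o(T)$. The code is invalid with probability at most $2qN^2(3/4)^{r/4}=o(1)$.

Consequently, there is a valid code for which at least $T/3$ members of $\cu$ are hashes of roomy tuples of $L$. These members form at least $2^{T/3}-1$ tables, but there are only $2^{o(T)}$ possible strings. So two distinct tables $\ct,\ct'$ among them satisfy $C(\ct)=C(\ct')$. We may assume that $\ct\setminus\ct'$ is non-empty, and each of its members is the hash of a roomy $w\in L$.
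\end{claimproof}

Thus, the algorithm has an accepting computation if and only if $\Gamma$ has no $q$-clique. There are $\O(N^3)$ runs with at most $qN2^r$ deletions each. A deletion takes time $2^{\O(r+Q)}$, where the constant in the exponent depends only on the compression. As $2^r=\O(N^{100})$, the total time is $\O(N^c)$ for a constant $c$ that does not depend on $q$. This contradicts Hypothesis~\ref{hyp}.
\end{proof}

An algorithm with running time $2^{\O(k)}n^{\O(1)}$ would solve all instances with $n\ge(1+\varepsilon)^k$ in polynomial time, for any fixed $\varepsilon>0$. So any lower bound like \cref{thm:lower} must also exclude such algorithms. For this consequence, a weaker assumption is enough.

\begin{corollary}\label{cor:time}
Unless $\FPT=\W$, neither \MinInL{} nor \MaxInL{} of LDFS can be solved in time $2^{\O(k)}n^{\O(1)}$.
\end{corollary}

\begin{proof}
Given $\Gamma$ and $q$, let $r$ be the smallest multiple of $8$ with $r\ge8\log N$ and $r/4\ge2^Q\lceil\sqrt r\rceil$. Then $r=\O(\log N+4^Q)$. We obtain a valid code by assigning to the vertices distinct subsets of size $r/8$ in both $A$ and $B$. We apply \cref{lem:encode,lem:reduction} with $V_i=[N]$, $\ell=0$, and $\ct=\{\emptyset\}$. The empty tuple is roomy, so the result is a YES-instance if and only if $\Gamma$ has a $q$-clique. The assumed algorithm decides it in time $g(q)N^{\O(1)}$ for a computable function $g$.
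\end{proof}

\section{Further Research}

Under Hypothesis~\ref{hyp}, \cref{thm:upper,thm:lower} settle the compression size of both problems, and the two sizes differ by a factor of order $\sqrt k$. It remains open whether the hypothesis can be weakened. Advice enters the proof only through \cref{lem:isolate}, so a deterministic construction of these lists in \FPT{} time would give the same bounds under the uniform version. We also do not know whether $\NP\not\subseteq\coNP/\poly$ alone excludes kernels of subexponential size.

\Cref{cor:time} rules out single-exponential algorithms, but the best possible dependence of the running time on $k$ is unknown. Finally, the proof of \cref{thm:lower} uses LDFS only through \cref{lem:reduction}. It would be interesting to find other problems with exponential kernels to which \Sel{} reduces with an additive overhead.

\end{document}
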